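\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf An isoperimetric inequality for floating bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $n\geq 3$, and for all $\delta$ below a threshold that depends only on $n$, ellipsoids have the smallest floating body $K_\delta$ among all convex bodies $K$ of volume one. Convexity is not needed. The inequality holds for all bounded densities, where it is a sharp inequality between the R\'enyi entropy of order $\infty$ and the volume of the halfspace depth regions. It has a quadratic remainder term, and it yields a Blaschke--Santal\'o inequality for the mean width bodies of Jenkinson and Werner.
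\par
The limit $\delta\to0$ is the affine isoperimetric inequality. Although that inequality holds in the plane too, we show that in the plane there is no $\delta$ for which ellipses have the smallest floating body.
\end{abstract}

\section{Introduction.}

Many affine invariants of a convex body $K$ are derivatives of volume. The model case is the convex floating body $K_\delta$, which is what remains of $K$ after all caps of volume $\delta$ have been removed. Extending work of Blaschke and Leichtweiss \cite{Le}, Sch\"utt and Werner \cite{SW} proved that
\begin{equation}\label{limit}
\lim_{\delta\to0}\frac{|K|-|K_\delta|}{|B^n_2|-|(B^n_2)_\delta|}=\frac{as(K)}{as(B^n_2)},
\end{equation}
where $as(K)$ is the affine surface area. Formulas of this kind also connect convexity with information theory. Paouris and Werner \cite{PW} obtained the relative entropy of the cone measures of $K$ and its polar from the $L_p$-centroid bodies. Jenkinson and Werner \cite{JW} introduced the mean width bodies, which are dual to weighted floating bodies, for the same purpose.
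\par
Ellipsoids are extremal for these invariants. In particular, by the affine isoperimetric inequality they maximize the right hand side of (\ref{limit}) when $|K|$ is given. One would like to know whether they are extremal already {\em before} the limit is taken. For random polytopes this is a theorem of Groemer \cite{Gr}, and for $L_p$-centroid bodies it is a theorem of Lutwak, Yang and Zhang \cite{LYZ1}. Both extend to bounded densities, and so become entropy inequalities (see \cite{LYZ2,PP}). Both rest on Steiner symmetrization. For the floating body itself, B\'ar\'any and Larman \cite{BL} showed that $|K|-|K_\delta|$ is largest for ellipsoids up to a factor that depends on $n$. As far as we know, the sharp inequality has not been proved for any $\delta>0$.
\par
Here we show that the answer depends on the dimension. The main result, Theorem \ref{main}, is that for $n\geq3$ and $\delta\leq\delta_0(n)|K|$ ellipsoids, and only ellipsoids, minimize $|K_\delta|$. They do so among {\em all measurable sets}, and even among all bounded densities. In this generality floating bodies are the depth regions of Tukey (see \cite{NSW}), and the theorem is a sharp entropy inequality in which quantiles take the place of moments. In the plane the statement is false for {\em every} $\delta$, even for smooth symmetric convex bodies (Theorem \ref{false}). Some bound on $\delta$ is needed in all dimensions. Our threshold $\delta_0(n)$ comes from a compactness argument and is not explicit.
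\par
We first reduce to sets close to a ball and then use spherical harmonics. This scheme is familiar from the quantitative isoperimetric inequality, see Fuglede \cite{Fu} and Cicalese and Leonardi \cite{CL}. In the reduction we write the affine surface area as an infimum, an idea that goes back to \cite{Lu}. The main difficulty is that the estimates must be uniform as $\delta\to0$, for sets that have no regularity. A planar failure similar to ours was found by Haddad \cite{Ha} for convolution bodies.

\subsection{Notation}
We write $B=B^n_2$ for the Euclidean unit ball, $\omega$ for the surface measure on $S^{n-1}$ and $\sigma$ for its normalization. We put $m=n-1$. Volume and Euclidean norm are denoted by $|\cdot|$, the mean value over a set $D$ by $\av_D$, and the positive and negative parts of $u$ by $u_+,u_-\geq0$. For matrices, $\ip{A}{A'}=\tr(A^TA')$. $K^\circ$ is the polar body of $K$. The affine surface area is $as(K)=\int_{\partial K}\kappa^{1/(n+1)}d\mu_K$, with $\kappa$ the generalized Gauss curvature. If $|K|=|B|$, then $as(K)\leq as(B)$, with equality only for ellipsoids (see \cite{Hug,Lu}).
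\par
On the sphere, $\nabla$, $\nabla^2$ and $\Delta$ are the covariant operators. Integrals without a domain, and norms of functions on the sphere, refer to $\sigma$. We put $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$. The component of $u$ in the spherical harmonics of degree $k$ is $u_k$, and $\lambda_k=k(k+n-2)$. $P_k$ is the Gegenbauer polynomial of degree $k$ and index $\frac{n-2}2$ with $P_k(1)=1$; for $n=2$, $P_k(\cos t)=\cos kt$. Averaging over the points at angle $t$ multiplies $u_k$ by $P_k(\cos t)$.
\par
The letters $c,C$ denote positive constants that depend only on $n$.

\section{Floating bodies and mean width bodies.}

Let $f:\R^n\to[0,1]$ be integrable, and call $\int_Uf$ the mass of a set $U$. For $\delta>0$, the {\em floating body} $[f]_\delta$ is the complement of the union of all open halfspaces of mass at most $\delta$ (see \cite{BLW,NSW}). It is compact and convex, and the construction commutes with volume preserving affine maps. For a convex body $K$ we have $[1_K]_\delta=K_\delta$.
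\par
If $0$ is an interior point of $K$ and $f$ is a positive function on $K^\circ$, the {\em mean width body} of \cite{JW} is
$$
K_f[t]=\Big\{x\in\R^n:\ \frac{2}{\omega(S^{n-1})}\int_{K^\circ\cap\{\xi:\ip{x}{\xi}>1\}}f(\xi)\,d\xi\leq t\Big\}.
$$
Extend $f$ by $0$. Then the definitions give
\begin{equation}\label{dual}
K_f[t]\subset([f]_\delta)^\circ,\qquad \delta=t\,\omega(S^{n-1})/2.
\end{equation}

\begin{lemma}\label{support}
Let $0<\delta<\frac1{n+1}\int_{\R^n}f$. Then $[f]_\delta$ has interior points. At each of its boundary points it has a supporting hyperplane that cuts off mass at most $\delta$.
\end{lemma}
\noindent{\bf Proof.}
There is a point such that every halfspace containing it has mass at least $\frac1{n+1}\int_{\R^n} f$ (see \cite{Gru}). Thin slabs have uniformly small mass, so this is an interior point of $[f]_\delta$. A boundary point $x$ is a limit of points that lie in open halfspaces of mass at most $\delta$. These halfspaces do not contain $x$, and a subsequence converges to a halfspace with the required properties. \qed
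\vskip 3mm
We will compute the mass of a halfspace ray by ray. For $\theta\in S^{n-1}$ and $w\in\theta^\perp$ let
$$
p(\theta)=n\int_0^\infty f(t\theta)t^{n-1}dt,\qquad \theta_w=\frac{\theta+w}{|\theta+w|},\qquad E(w)=(1+|w|^2)^{-n/2}.
$$
If $f$ has mass $|B|$, then $p$ is a probability density with respect to $\sigma$. For $f=1_K$ it is the density of the cone measure of $K$, projected to the sphere. Let $q>0$, $\beta\in\theta^\perp$ and $y=q^{-1/n}(\theta+\beta)$. If $1+\ip\beta w>0$, we put
\begin{align*}
H(w)&=E(w)\big(p(\theta_w)-\ip{y}{\theta_w}^{-n}\big)=E(w)p(\theta_w)-q\,(1+\ip\beta w)^{-n},\\
G(w)&=nE(w)\int_{1/\ip{y}{\theta_w}}^\infty f(t\theta_w)t^{n-1}dt.
\end{align*}
For the other $w$ we put $H=-\infty$ and $G=0$.

\begin{lemma}\label{polar}
We have
$$
n\int_{\{x:\ip xy>1\}}f\ \geq\ \int_{\theta^\perp}G\,dw\ \geq\ \int_{\theta^\perp}H_+\,dw,
$$
and $G\geq H_+$ pointwise. Equality holds throughout if $f=1_K$ for a convex body $K\ni0$ with $K\cap\{\ip xy>1\}\subset\{\ip x\theta>0\}$.
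\end{lemma}
\noindent{\bf Proof.}
The map $w\mapsto\theta_w$ parametrizes a hemisphere and has Jacobian $E(w)$. So the first inequality is integration in polar coordinates. The bound $G\geq H_+$ follows from $0\leq f\leq1$, and the case of equality is clear. \qed
\vskip 3mm
For $0<\delta<|B|/2$ we define $\alpha\in(0,\pi/2)$ by $B_\delta=(\cos\alpha)B$. Throughout the paper,
$$
r=\tan\alpha,\qquad E_r=(1+r^2)^{-n/2}=\frac{|B_\delta|}{|B|},\qquad D=\{w\in\theta^\perp:|w|\leq r\}.
$$
Applied to the ball, Lemma \ref{polar} gives
\begin{equation}\label{ball}
n\delta=\int_D(E-E_r)\,dw,\qquad\text{so that}\qquad \frac{n\delta}{|D|}=\frac{n\,r^2}{n+1}+O(r^4)\quad\text{as }\delta\to0.
\end{equation}
In particular $\delta^{2/(n+1)}$ is of order $r^2$.

\section{Volume of floating bodies and R\'enyi entropy}

For $f$ of mass $|B|$ let
$$
A(f)=\inf\Big\{\int_{\R^n}|f-1_{\mathcal E}|:\ \mathcal E\text{ an ellipsoid with }|\mathcal E|=|B|\Big\}.
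$$
This vanishes only if $f$ is almost everywhere the indicator function of an ellipsoid.

\begin{theorem}\label{main}
For every $n\geq3$ there are $\delta_0>0$ and $c>0$ with the following property. If $f:\R^n\to[0,1]$ is measurable, $\int_{\R^n}f=|B|$ and $0<\delta\leq\delta_0|B|$, then
$$
\big|[f]_\delta\big|\ \geq\ |B_\delta|+c\,\delta^{\frac2{n+1}}A(f)^2.
$$
\end{theorem}
\noindent
In the following corollaries $n\geq3$, and $\delta_0<1/2$ is the constant of the theorem.

\begin{corollary}\label{bodies}
Let $K$ be a convex body in $\R^n$ and let $\mathcal E$ be an ellipsoid of the same volume. Then $|K_\delta|\geq|\mathcal E_\delta|$ for $0<\delta\leq\delta_0|K|$. Equality for one such $\delta$ holds if and only if $K$ is an ellipsoid.
\end{corollary}
\noindent{\bf Proof.} Rescale so that $|K|=|B|$, and take $f=1_K$. \qed
\vskip 3mm
Let $X$ be a random vector in $\R^n$ with bounded density $f_X$. Its R\'enyi entropy of order $\infty$ is $h_\infty(X)=-\log\|f_X\|_\infty$. Its depth region $T_\tau(X)$ is the set of all $x$ such that every closed halfspace containing $x$ has probability at least $\tau$. Let $s_\tau$ be the radius of $B_{\tau|B|}$.

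\begin{corollary}
For $0<\tau\leq\delta_0$,
$$
h_\infty(X)\ \leq\ \log|T_\tau(X)|-n\log s_\tau,
$$
with equality if and only if $X$ is uniformly distributed on an ellipsoid.
\end{corollary}
\noindent{\bf Proof.}
A dilation changes both sides by the same amount. So we may assume that $\|f_X\|_\infty=1/|B|$. Put $f=|B|f_X$. Then $[f]_{\tau|B|}\subset T_\tau(X)$, and the two sets coincide for ellipsoids. \qed
\vskip 3mm
For mean width bodies we get an inequality that is the Blaschke--Santal\'o inequality when $t=0$ and $f=1$.

\begin{corollary}
Let $K$ be an origin symmetric convex body in $\R^n$. Let $f:K^\circ\to(0,1]$ be even and measurable with $\int_{K^\circ}f=|B|$, and let $f_0=1$. Then
$$
|K_f[t]|\leq|B_{f_0}[t]|\qquad\text{for }0<t\leq 2\delta_0/n,
$$
with equality if and only if $K$ is an ellipsoid and $f=1$ almost everywhere.
\end{corollary}
\noindent{\bf Proof.}
Let $\delta=tn|B|/2$. The body $[f]_\delta$ is origin symmetric. By (\ref{dual}), the Blaschke--Santal\'o inequality and Theorem \ref{main},
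$$
|K_f[t]|\leq\frac{|B|^2}{|[f]_\delta|}\leq\frac{|B|^2}{|B_\delta|}=|B_{f_0}[t]|.
$$
Equality forces $A(f)=0$. The converse follows by linear invariance. \qed
\vskip 3mm
The next theorem shows that the restrictions on $n$ and $\delta$ are needed, even for smooth symmetric bodies.

\begin{theorem}\label{false}
Let $n=2$ and $0<\delta<|B|/2$, or let $3\leq n\leq5$ and let $\delta<|B|/2$ be sufficiently close to $|B|/2$. Then there are origin symmetric convex bodies $K$ of class $C^2_+$, arbitrarily close to $B$, with $|K|=|B|$ and $|K_\delta|<|B_\delta|$.
\end{theorem}

\noindent{\bf Remarks}
\vskip 2mm\noindent
(i) By (\ref{limit}), Corollary \ref{bodies} turns into the affine isoperimetric inequality as $\delta\to0$, and the power of $\delta$ in Theorem \ref{main} is the right one. We use the affine isoperimetric inequality in the proof. For its stability see \cite{Bo}.
\vskip 2mm\noindent
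(ii) Suitable iterated Steiner symmetrals of a convex body converge to a ball. Hence, in the cases of Theorem \ref{false}, Steiner symmetrization can increase $|K_\delta|$.
\vskip 2mm\noindent
(iii) The floating body of a simplex $K$ is empty for $\delta>(\frac n{n+1})^n|K|$. So in no dimension does Corollary \ref{bodies} hold for all $\delta<|K|/2$. We do not know whether it does for symmetric bodies when $n\geq6$.

\section{Proof of Theorem \ref{main}}

We begin with two lemmas on averages over the sphere. A {\em field} assigns to each $\theta\in S^{n-1}$ a symmetric operator on $\theta^\perp$. For smooth $u$ let $Tu=\nabla^2u-nuI$.

\begin{lemma}\label{kernel}
Let $M$ be a smooth positive definite field. There is a smooth function $k_M(\theta,r)$, defined for small $|r|$, such that for all integrable $u$
$$
\int\av_{w\in M(\theta)D}E(w)u(\theta_w)\,d\sigma(\theta)=\int u+r^2\int u\,k_M(\cdot,r).
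$$
If $M$ depends smoothly on a parameter, so does $k_M$. The function $k_I(\cdot,r)$ is constant. For smooth $u$,
\begin{equation}\label{k0}
\int u\,k_M(\cdot,0)=\frac1{2(n+1)}\int\ip{Tu}{M^2}.
\end{equation}
\end{lemma}
\noindent{\bf Proof.}
Let $z\in\R^n$ consist of the first $n$ coordinates of a uniform point of $S^n$. Its projection $z_\theta$ to any hyperplane $\theta^\perp$ is uniform in the unit ball of $\theta^\perp$. So we can take $w=rM(\theta)z_\theta$. For fixed $z$ the map $\theta\mapsto\theta_w$ is the identity when $r=0$, and hence a diffeomorphism for small $|r|$. We change variables and average over $z$. The left hand side becomes the integral of $u$ against a smooth function that is even in $r$ and equals $1$ at $r=0$. This gives $k_M$. For $M=I$ it is rotation invariant. Finally, (\ref{k0}) follows from
$$
E(w)u(\theta_w)=u(\theta)+\ip{\nabla u}w+\tfrac12\ip{(Tu)w}w+O(|w|^3)
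$$
and $\av_{MD}w\otimes w=\frac{r^2}{n+1}M^2$. \qed
\vskip 3mm
The second part of the next lemma is the only place where $n\geq3$ is used. Let
$$
\mathcal Au(\theta)=\av_{w\in D}E(w)u(\theta_w),\qquad \mathcal Su(\theta)=E_r\av_{|w|=r}u(\theta_w),
$$
and let $\tau_k$ be the eigenvalue of $\mathcal A-\mathcal S$ in degree $k$. Clearly $|\tau_k|\leq2$. Write $P_k(\cos t)=\sum_{|j|\leq k}\pi_{kj}e^{ijt}$.

\begin{lemma}\label{mult}
Let $n\geq3$. There is $c_0>0$ such that the following holds for all small $\alpha$.
\par\noindent
(i) If $1\leq k\leq c_0/\alpha$, then $P_k(\cos t)\geq\frac12$ for $0\leq t\leq\alpha$, and $\tau_k\geq ck^2r^2$.
\par\noindent
(ii) If $k>c_0/\alpha$, then $\sum_j\pi_{kj}(\sin j\alpha\cos\alpha-j\cos j\alpha\sin\alpha)^2\geq ck^2r^2$.
\end{lemma}
\noindent{\bf Proof.}
(i) $P_k(\cos t)$ is an even trigonometric polynomial of degree $k$, bounded by $1$. By Bernstein's inequality
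$$
\Big|P_k(\cos t)-1+\frac{\lambda_kt^2}{2m}\Big|\leq\frac{(kt)^4}{24}.
$$
As $k^2\leq\lambda_k\leq mk^2$, the first claim holds for small $c_0$. As $E\geq E_r$ on $D$, we then get
$$
\tau_k\geq E_r\Big(\frac{\lambda_k}{2m}\av_D\big(\alpha^2-\arctan^2|w|\big)-\frac{(k\alpha)^4}{12}\Big)\geq ck^2r^2,
$$
again for small $c_0$.
\par
(ii) Let $\nu=\frac{n-2}2>0$. By \cite[(4.9.19)]{Sz},
$$
\pi_{k,k-2l}=\frac{k!}{(2\nu)_k}\,\frac{(\nu)_l}{l!}\,\frac{(\nu)_{k-l}}{(k-l)!},\qquad 0\leq l\leq k,
$$
and the other coefficients vanish. Since $(\nu)_l/l!$ is of order $l^{\nu-1}$, we have $\pi_{kj}\geq c/k$ if $0\leq j\leq k/2$ and $k-j$ is even. For these $j$ the points $x=j\alpha$ fill $[0,X/2]$ with spacing $2\alpha$, where $X=k\alpha>c_0$. The expression in parentheses equals $\sin x-x\cos x+O(\alpha^2X)$. Now $|\sin x-x\cos x|\geq cX$ on a union of subintervals of $[0,X/2]$ that have length at least $c$ each and total length at least $cX$. For small $\alpha$ these intervals contain at least $ck$ of our points, and (ii) follows. \qed
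\vskip 3mm
Suppose now that Theorem \ref{main} is false. Then there is a sequence of admissible functions $f$ and of numbers $\delta\to0$ such that $L=[f]_\delta$ satisfies
\begin{equation}\label{contra}
|L|<|B_\delta|+o(r^2)A(f)^2.
\end{equation}
We omit the index of the sequence and pass to subsequences freely. Terms $o(\cdot)$ refer to this sequence and are uniform in $\theta$.
\par
After a volume preserving affine map, $L$ has centroid $0$ and its covariance matrix is a multiple of the identity. Then $c|L|^{1/n}B\subset L\subset C|L|^{1/n}B$. Let $g$ be the restriction of the Minkowski functional of $L$ to the sphere, and let
$$
q=g^{-n},\qquad\beta=\frac{\nabla g}g=-\frac{\nabla q}{nq},\qquad y=g\theta+\nabla g.
$$
Then $\int q=|L|/|B|$, $\int p=1$ and $|\beta|\leq C$. For almost every $\theta$, the only supporting hyperplane of $L$ at $\theta/g(\theta)$ is $\{\ip x{y(\theta)}=1\}$. We form $G=G_\theta$ and $H=H_\theta$ with these $q(\theta)$ and $\beta(\theta)$. By Lemmas \ref{support} and \ref{polar},
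\begin{equation}\label{cap}
n\delta\geq\int_{\theta^\perp}G_\theta\,dw\geq\int_{\theta^\perp}(H_\theta)_+\,dw.
\end{equation}
In particular $n\delta\geq\int_{D'}H_\theta$ for every small centered ellipsoid $D'\subset\theta^\perp$, that is,
\begin{equation}\label{test}
q\av_{D'}(1+\ip\beta w)^{-n}\ \geq\ \av_{D'}E(w)p(\theta_w)-\frac{n\delta}{|D'|}.
\end{equation}
If $D'=MD$ with $M$ bounded, then
\begin{equation}\label{tilt}
\av_{D'}(1+\ip\beta w)^{-n}=1+\Big(\frac n2+o(1)\Big)r^2|M\beta|^2.
\end{equation}

\begin{lemma}\label{toball}
$L$ converges to $B$ in the Hausdorff metric.
\end{lemma}
\noindent{\bf Proof.}
Let $D'$ in (\ref{test}) be a ball of small fixed radius and integrate over $\theta$. This gives $c\leq C|L|+C\delta$. Together with (\ref{contra}) it shows that $c\leq|L|\leq C$. So we may assume that $L$ converges to a convex body $L_*$, with corresponding functions $g_*,q_*,\beta_*$. Then $q\to q_*$ uniformly and $\beta\to\beta_*$ almost everywhere.
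\par
On $D$ we have $\ip y{\theta_w}^{-n}\leq q(\theta_w)+Cr$, and $\av_D(H_\theta)_+\leq Cr^2$ by (\ref{ball}) and (\ref{cap}). Hence $\int(p-q)_+\leq Cr$. On the other hand, by (\ref{contra}),
\begin{equation}\label{wet}
\int(p-q)\geq1-E_r-o(r^2)=\Big(\frac n2-o(1)\Big)r^2.
\end{equation}
So $p\to q_*$ in $L^1$, and $|L_*|=|B|$.
\par
Let $M$ be a smooth positive definite field and use (\ref{test}) with $D'=MD$. By (\ref{ball}), (\ref{tilt}), (\ref{wet}) and Lemma \ref{kernel},
$$
\frac n2\leq\frac n2\int q_*|M\beta_*|^2-\int q_*k_M(\cdot,0)+\frac n{n+1}\int\frac1{\det M}.
$$
As $L_*$ is convex, $\mathcal Q=g_*^{-n-1}(\nabla^2g_*+g_*I)$ is a positive semidefinite matrix valued measure. In the sense of distributions $Tq_*=-n\mathcal Q+n(n+1)q_*\beta_*\otimes\beta_*$. With (\ref{k0}) the gradient terms cancel, and we get
\begin{equation}\label{inf}
\frac{n+1}2\leq\frac12\int\ip{M^2}{d\mathcal Q}+\int\frac1{\det M}.
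\end{equation}
By approximation, (\ref{inf}) holds for all positive definite Borel fields $M$ such that $M$ and $M^{-1}$ are bounded. Let $Q\,d\sigma$ be the absolutely continuous part of $\mathcal Q$, and let $s>0$. On a null set that carries the singular part take $M=sI$. Elsewhere take $M^2=\det(Q+sI)^{1/(n+1)}(Q+sI)^{-1}$ if $\tr Q\leq1/s$, and $M=I$ if not. As $s\to0$ we obtain
$$
1\leq\int(\det Q)^{\frac1{n+1}}=\frac{as(L_*)}{as(B)}.
$$
The last equality holds because at $\theta/g_*(\theta)$ we have $\kappa=(1+|\beta_*|^2)^{-\frac{n+1}2}\det(\nabla^2g_*+g_*I)$ and $d\mu_{L_*}=g_*^{-m}(1+|\beta_*|^2)^{1/2}d\omega$, for almost every $\theta$. By the equality case of the affine isoperimetric inequality $L_*$ is an ellipsoid. By our normalization it is $B$. \qed
\vskip 3mm
Thus $q\to1$ and $\beta\to0$ uniformly. We put
$$
\varphi=p-1,\qquad\Phi=q-E_r,\qquad\eps=\|\Phi\|_{H^1}+\int_{\R^n}|f-1_B|.
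$$
Then $\eps$ is bounded, $\int\varphi=0$ and $\|\varphi\|_1+\|\beta\|_2\leq C\eps$. By (\ref{contra}), $\eps>0$ and
\begin{equation}\label{contra2}
\int\Phi\leq o(r^2\eps^2).
\end{equation}
The regularity that we need will come from the loss in (\ref{test}) for $D'=D$. We normalize this loss as
$$
N(\theta)=\frac1{r^2|D|}\Big(n\delta-\int_DH_\theta\,dw\Big).
$$
By (\ref{cap}) and $G\geq H_+$,
\begin{equation}\label{loss}
r^2|D|\,N\geq\int_{\theta^\perp\setminus D}G+\int_DH_-\geq\int_{\theta^\perp\setminus D}H_++\int_DH_-.
\end{equation}
By (\ref{ball}) and (\ref{tilt}), the definition of $N$ can be written as
\begin{equation}\label{mean}
\mathcal A\varphi=\Phi-r^2N+O(r^2|\beta|^2).
\end{equation}

\begin{lemma}\label{size}
We have $\int N\leq C\eps^2$ and $\eps\leq C\|\Phi\|_{H^1}\to0$. For $k=0,1,2$ we have $\|\Phi_k\|_2=o(\eps)$.
\end{lemma}
\noindent{\bf Proof.}
We integrate (\ref{mean}) and use (\ref{contra2}). This gives $\int N\leq C\eps^2$, and then also $|\int\Phi|\leq Cr^2\eps^2$. The normalization of $L$ says that $(q^{1+k/n})_k=0$ for $k=1,2$. By Taylor's formula $\|\Phi_k\|_2\leq C\eps^2$ for these $k$.
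\par
Let $a(\theta)=n\int_1^\infty f(t\theta)t^{n-1}dt$, so that $\int_{\R^n}|f-1_B|=2|B|\int a$. For $r\leq|w|\leq(1+\eps)r$,
$$
a(\theta_w)\leq\frac{G_\theta(w)}{E(w)}+\big(\ip y{\theta_w}^{-n}-1\big)_+\leq C\big(G_\theta(w)+|\Phi(\theta)|+|\beta(\theta)|+r^2\eps\big).
$$
These $w$ form a set of measure at least $\eps|D|$. We average over them and over $\theta$. By (\ref{loss}), $\int a\leq C\|\Phi\|_{H^1}+Cr^2\eps$. Hence $\eps\leq C\|\Phi\|_{H^1}$, and this tends to $0$ by Lemma \ref{toball}. \qed

\begin{lemma}\label{high}
$\sum_{k>c_0/\alpha}k^2\|\Phi_k\|_2^2=o(\eps^2)$.
\end{lemma}
\noindent{\bf Proof.}
Let $\gamma$ be a great circle of unit speed with uniformly random initial point and direction. Put $y_\pm=y(\gamma(\pm\alpha))$,
$$
u(t)=\ip{y_+-y_-}{\gamma(t)},\qquad h^\pm(t)=p(\gamma(t))-\ip{y_\pm}{\gamma(t)}^{-n}.
$$
For $0<t<\alpha/2$ the point $\gamma(t)$ is at angle $\alpha-t$ from $\gamma(\alpha)$ and at angle $\alpha+t$ from $\gamma(-\alpha)$. Up to the factor $E$, $h^+(t)$ is therefore a value of $H$ inside $D$, and $h^-(t)$ is a value of $H$ outside $D$. The function $p$ cancels in their difference, and so
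$$
c\,u(t)_-\leq\big(h^-(t)-h^+(t)\big)_+\leq h^-(t)_++h^+(t)_-.
$$
We write (\ref{loss}) in polar coordinates and get
$$
\mathbb E\int_0^{\alpha/2}u(t)_-\,dt\leq Cr^3\int N\leq Cr^3\eps^2.
$$
With $v=g\circ\gamma$ we have
\begin{equation}\label{u0}
u(0)=\big(v(\alpha)-v(-\alpha)\big)\cos\alpha-\big(v'(\alpha)+v'(-\alpha)\big)\sin\alpha.
\end{equation}
Thus $|u(0)|\leq C\alpha$. As $|u'|\leq C$, it follows that $\int_0^{\alpha/2}u_-\geq c\,(u(0)_-)^2$. Reversing $\gamma$ changes the sign of $u(0)$. Hence $\mathbb E\,u(0)^2\leq Cr^3\eps^2$.
\par
The stationary process $v$ satisfies $\mathbb E\,v(0)v(t)=\sum_k\|g_k\|_2^2P_k(\cos t)$. So (\ref{u0}) gives
$$
\mathbb E\,u(0)^2=4\sum_k\|g_k\|_2^2\sum_j\pi_{kj}(\sin j\alpha\cos\alpha-j\cos j\alpha\sin\alpha)^2.
$$
All terms are nonnegative. By Lemma \ref{mult} (ii), $\sum_{k>c_0/\alpha}k^2\|g_k\|_2^2\leq Cr\eps^2$. Since $\|\nabla(\Phi+ng)\|_2=o(\eps)$, the lemma follows. \qed

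\begin{lemma}\label{compact}
Along a subsequence, $\Phi/\eps$ converges in $H^1$ to a function $\psi\neq0$ with $\psi_0=\psi_1=\psi_2=0$. Moreover $\eps^{-1}\int\varphi u\to\int\psi u$ for all continuous $u$.
\end{lemma}
\noindent{\bf Proof.}
Let $\mathcal M$ be the convolution with a smooth zonal probability density $\eta$ that is supported in a cap of angle $\alpha/4$ and satisfies $\eta+r^2|\Delta\eta|\leq Cr^{-m}$. Fix $\theta_0$, and let $\bar N=\bar N(\theta_0)$ be the mean of $N$ over the cap of angle $3r$ around $\theta_0$. We claim that
\begin{equation}\label{laplace}
|\mathcal Mp|+|\Delta\mathcal Mp|\leq C(1+\bar N)
\end{equation}
at every point $\theta_1$ within angle $2r$ of $\theta_0$. Indeed, let $\theta$ be within angle $\alpha/2$ of $\theta_1$. On the cap of angle $\alpha$ around $\theta$, the function $\ip{y(\theta)}\cdot^{-n}$ has bounded derivatives up to order two. Its distance from $p$ in $L^1(\omega)$ on this cap is
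$$
\int_D|H_\theta|=2\int_D(H_\theta)_+-\int_DH_\theta\leq n\delta+r^2|D|N(\theta)\leq Cr^{m+2}(1+N(\theta)).
$$
So the left hand side of (\ref{laplace}) is at most $C(1+N(\theta))$. Averaging over $\theta$ proves the claim.
\par
For $0<s\leq2r$ let $h(s)$ be the value at $\theta_0$ of $\mathcal M$ applied to $\theta\mapsto\av_{|w|=s}H_\theta(w)$. As $\mathcal M$ commutes with spherical means,
$$
h(s)=(1+s^2)^{-n/2}\av_{|w|=s}\mathcal Mp\big((\theta_0)_w\big)-\mathcal M\Big[q\av_{|w|=s}(1+\ip\beta w)^{-n}\Big](\theta_0).
$$
By Green's formula and (\ref{laplace}), $|h'|\leq Cr(1+\bar N)$. By (\ref{loss}),
$$
\int_{r/2}^rh_-\,ds+\int_r^{2r}h_+\,ds\leq Cr^3\bar N.
$$
The left hand side is at least $c\min\{h(r)^2/(r(1+\bar N)),\ r|h(r)|\}$. Therefore
$$
|h(r)|\leq Cr^2\big(\sqrt{\bar N}+\bar N\big).
$$
Let $R$ stand for any function of the form $R'+R''$ with $\|R'\|_2\leq C\eps$ and $\|R''\|_1\leq C\eps^2$. We have $\av_{|w|=r}H_\theta=\mathcal S\varphi-\Phi+O(r^2|\beta|^2)$. So the last estimate and (\ref{mean}) give
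$$
\mathcal{MS}\varphi=\mathcal M\Phi+r^2R,\qquad\mathcal A\varphi=\Phi+r^2R.
$$
The operators $\mathcal A,\mathcal S,\mathcal M$ commute and are contractions of $L^1$ and $L^2$. We eliminate $\varphi$ and get
\begin{equation}\label{elliptic}
\mathcal M(\mathcal A-\mathcal S)\Phi=r^2R.
\end{equation}
Fix $l\geq1$. Let $\Phi_{>l}=\sum_{k>l}\Phi_k$ and $V=\sum_{k>l}k^2\|\Phi_k\|_2^2$. Then $\|\Phi_{>l}\|_\infty\to0$ and $\|\Phi_{>l}\|_2\leq\sqrt V/l$. We integrate (\ref{elliptic}) against $\Phi_{>l}$. In the degrees $k\leq c_0/\alpha$ the eigenvalue of $\mathcal M(\mathcal A-\mathcal S)$ is at least $ck^2r^2$, by Lemma \ref{mult} (i). The higher degrees are controlled by Lemma \ref{high}. We obtain
$$
V\leq C\eps\sqrt V/l+o(\eps^2),\qquad\text{and hence}\qquad\limsup V/\eps^2\leq C/l^2.
$$
As $l$ is arbitrary, $\Phi/\eps$ is relatively compact in $H^1$. By Lemma \ref{size} a limit $\psi$ has the stated properties.
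\par
In each fixed degree the eigenvalue of $\mathcal A$ tends to $1$. So (\ref{mean}) gives the last assertion for polynomials $u$. It extends to continuous $u$ because $\|\varphi\|_1\leq C\eps$. \qed

\vskip 4mm\noindent
{\bf Proof of Theorem \ref{main}}
\vskip 2mm\noindent
Let $\Xi$ be a smooth field. We use (\ref{test}) with $D'=(I+\eps\Xi)D$ and $p=1+\varphi$. The radial function of $D'$ in the unit direction $\xi$ is $r(1+\eps\ip{\Xi\xi}\xi+O(\eps^2))$. By (\ref{ball}),
\begin{align*}
\av_{D'}E-\frac{n\delta}{|D'|}&=E_r-\frac1{|D'|}\int_{D\triangle D'}|E-E_r|\,dw
=E_r-r^2\eps^2\Big(\frac{mn}2\av_{|\xi|=1}\ip{\Xi\xi}\xi^2+o(1)\Big)\\
&=E_r-\frac{n\,r^2\eps^2}{n+1}\Big(|\Xi|^2+\frac12(\tr\Xi)^2+o(1)\Big).
\end{align*}
Let $k'$ be the derivative of $k_{I+\eps\Xi}(\cdot,0)$ at $\eps=0$. As $k_I(\cdot,r)$ is constant, $\int\varphi=0$ and $\|\varphi\|_1\leq C\eps$, Lemmas \ref{kernel} and \ref{compact} give
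$$
\int\av_{D'}E(w)\varphi(\theta_w)\,d\sigma(\theta)=r^2\eps^2\Big(\int\psi k'+o(1)\Big).
$$
By (\ref{k0}), $\int\psi k'=\frac1{n+1}\int\ip{T\psi}\Xi$ in the sense of distributions. Moreover $\beta/\eps\to-\nabla\psi/n$ in $L^2$. We integrate (\ref{test}), subtract $E_r$ and divide by $r^2\eps^2$. With (\ref{tilt}) and (\ref{contra2}) we get in the limit
\begin{equation}\label{final}
\frac1{n+1}\int\Big(\ip{T\psi}\Xi-n|\Xi|^2-\frac n2(\tr\Xi)^2\Big)\leq\frac1{2n}\int|\nabla\psi|^2.
\end{equation}
For smooth $u$, Bochner's formula $\int|\nabla^2u|^2=\int(\Delta u)^2-(n-2)\int|\nabla u|^2$ shows that
$$
\int\Big(|Tu|^2-\frac{(\tr Tu)^2}{n+1}\Big)=\sum_kb_k\|u_k\|_2^2,
$$
where
$$
b_k=\lambda_k^2+(n+2)\lambda_k+n^2m-\frac{(\lambda_k+nm)^2}{n+1}=2(n+1)\lambda_k+\frac n{n+1}(\lambda_k-\lambda_1)(\lambda_k-\lambda_2).
$$
We take $u=\sum_{k\leq l}\psi_k$ and $\Xi=\frac1{2n}\big(Tu-\frac{\tr Tu}{n+1}I\big)$. Then the left hand side of (\ref{final}) equals $\frac1{4n(n+1)}\sum_{k\leq l}b_k\|\psi_k\|_2^2$. As $l\to\infty$ we obtain
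$$
\sum_k(\lambda_k-\lambda_1)(\lambda_k-\lambda_2)\|\psi_k\|_2^2\leq0.
$$
This is impossible, since $\psi\neq0$ and $\psi_0=\psi_1=\psi_2=0$. So there is no sequence with (\ref{contra}), and the theorem is proved. \qed

\section{Proof of Theorem \ref{false}}

Now $n\geq2$ and $\delta\in(0,|B|/2)$ are fixed.

\begin{lemma}\label{second}
Let $Y$ be a spherical harmonic of degree $k\geq1$ with $\|Y\|_2=1$, and let $K$ have the radial function $(1+\eps Y)^{1/n}$. Put $P=P_k(\cos\alpha)$,
$$
Z=\frac{mP_k'(\cos\alpha)}{\lambda_k\cos\alpha},\qquad\Gamma_k=1-2PZ+Z^2\Big(1-\frac{\lambda_k}m\sin^2\alpha\Big).
$$
For small $\eps>0$ the body $K$ is of class $C^2_+$, $|K|=|B|$, and
$$
\frac{|K_\delta|}{|B_\delta|}\leq1+\frac{m\,\Gamma_k}{2n\sin^2\alpha}\,\eps^2+O(\eps^3).
$$
\end{lemma}
\noindent{\bf Proof.}
Only the inequality needs proof. Let $f=1_K$, so that $p=1+\eps Y$. For each $\theta$ put $\beta=-\eps Z\nabla Y(\theta)/n$. Choose $q=q(\theta)=E_r+O(\eps)$ such that the halfspace in Lemma \ref{polar} has mass exactly $\delta$. Then $|K_\delta|\leq|B|\int q$.
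\par
The function $d=H-(E-E_r)$ is $O(\eps)$ in $C^1(2D)$. On $\partial D$ the radial derivative of $E$ is $-nrE_r\cos^2\alpha$. By Lemma \ref{polar} and (\ref{ball}), $\int_{\theta^\perp}H_+=\int_D(E-E_r)$. We expand the left hand side to second order and get
\begin{equation}\label{expand}
-\av_Dd=\frac m{2nE_r\sin^2\alpha}\av_{|w|=r}d^2+O(\eps^3).
\end{equation}
Green's formula on the cap of angle $\alpha$ gives $\mathcal AY=E_rZY$. Hence
\begin{equation}\label{avd}
-\av_Dd=q-E_r-\eps E_rZY+\frac n2E_rr^2|\beta|^2+O(\eps^3).
\end{equation}
In particular $q=E_r(1+\eps ZY)+O(\eps^2)$, and for $|w|=r$
$$
d=\eps E_r\big(Y(\theta_w)-ZY(\theta)-Z\ip{\nabla Y(\theta)}w\big)+O(\eps^2).
$$
For a random great circle $\gamma$ we have $\mathbb E\,Y(\gamma(t))Y(\gamma(\alpha))=P_k(\cos(\alpha-t))$. Differentiation at $t=0$ gives
$$
\int\av_{|w|=r}Y(\theta_w)\ip{\nabla Y}w=r\sin\alpha\,P_k'(\cos\alpha)=\frac{\lambda_k}mZ\sin^2\alpha.
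$$
Therefore
$$
\int\av_{|w|=r}d^2=\eps^2E_r^2\Big(1-2PZ+Z^2+\frac{\lambda_k}mZ^2(r^2-2\sin^2\alpha)\Big)+O(\eps^3).
$$
Also $\int|\beta|^2=\eps^2Z^2\lambda_k/n^2$. We integrate (\ref{expand}) and (\ref{avd}) and use $r^2(1-\sin^2\alpha)=\sin^2\alpha$. This shows that $\int q/E_r$ equals the right hand side in the lemma. \qed

\vskip 4mm\noindent
{\bf Proof of Theorem \ref{false}}
\vskip 2mm\noindent
It suffices to find an even $k$ with $\Gamma_k<0$. Let $n=2$. Then $P=\cos k\alpha$ and $Z=\frac{\sin k\alpha}{k\sin\alpha\cos\alpha}$. If $\sin k\alpha\neq0$, this gives
$$
\Gamma_k=\sin^2k\alpha\,\Big[\Big(\cot k\alpha-\frac1{k\sin\alpha\cos\alpha}\Big)^2-\tan^2\alpha\Big].
$$
If $\alpha/\pi$ is irrational, there are arbitrarily large even $k$ with $|\cot k\alpha|<\frac12\tan\alpha$, and we are done. Let $\alpha/\pi$ be rational. The interval $[\frac\pi2-\alpha,\frac\pi2+\alpha)$ contains a point $k_0\alpha$ with $k_0$ even, and then $-\tan\alpha<\cot k_0\alpha\leq\tan\alpha$. There are arbitrarily large even $k$ with $\cot k\alpha=\cot k_0\alpha$, and for all large such $k$ we have $\Gamma_k<0$.
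\par
Let $n\geq3$ and $k=4$. We have $P_4(0)=\frac3{m(m+2)}$, $P_4''(0)=-\lambda_4P_4(0)$ and $\lambda_4=4(m+3)$. As $\alpha\to\pi/2$ we get $Z\to-mP_4(0)$ and
$$
\Gamma_4\to1-\frac{9(3m+10)}{m(m+2)^2}.
$$
This is negative for $m=2,3,4$. \qed

\end{document}
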